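\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Torsion congruences with arbitrary ramification]{Torsion congruences for definite unitary groups; arbitrary rank and arbitrary ramification}
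\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Bouganis proved the torsion congruences for the $p$-adic $L$-functions of definite unitary groups in one and two variables. He assumed that $p$ is unramified in the base field, that the extension and the twists are unramified outside $p$, and, in two variables, that a Petersson norm is a $p$-adic unit. We treat any number of variables and any cyclic extension of degree $p$, with no condition on the Petersson norm. In his setting the congruences then hold for every representation. For twists of arbitrary conductor and arbitrary ramification of $p$, we prove them under hypotheses of Taylor--Wiles type. Without those hypotheses we prove them modulo the local $p$-th roots of unity, and also for some representation congruent to the base change.

\section{Introduction}

The Main Conjecture of \cite{CFKSV} requires a non-abelian $p$-adic $L$-function. For the Tate motive, Ritter and Weiss \cite{RW1,RW2} and Kakde \cite{Kak} obtained one from congruences between abelian $p$-adic $L$-functions. The first of these is the torsion congruence, which compares a field with a cyclic extension of degree $p$. Bouganis \cite{B} studied it for the motives $M(\pi)\otimes M(\psi)$, where $\pi$ is an automorphic representation of a definite unitary group and $\psi$ is a Hecke character. We extend his main theorem.

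\textbf{The general setting:} Let $p$ be an odd prime, and fix an isomorphism $\C\cong\C_p$. Put $\FF=\overline{\FF}_p$ and $W=W(\FF)$. We write $\OO$ for the ring of integers of a sufficiently large finite extension of $W[1/p]$, and $\m$ for its maximal ideal.

Let $F$ be a totally real field of degree $d$. Let $K/F$ be a CM extension in which the places above $p$ split, and $\Sigma$ an ordinary CM type, inducing the set $\Sigma_p$ of $p$-adic places. Let $G=U(\theta)$ be a totally definite unitary group in $n$ variables for $K/F$. As in \cite{B}, automorphic representations $\pi$ of $G$ are trivial at infinity. At split and at unramified places we write $\Pi_w$ for the local base change of $\pi$ to $GL_n(K_w)$. Let $\psi$ be a Hecke character of $K$ with $\psi_\infty(x)=\prod_{\sigma\in\Sigma}x_\sigma^k$ and $k\ge n$. On finite ideles its $p$-adic avatar is $\hat\psi(x)=\psi(x)\prod_{\sigma\in\Sigma}\sigma(x_p)^k$.

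Let $F'/F$ be \emph{any} cyclic extension of degree $p$, with group $\Gamma$. Primes denote objects over $F'$; thus $K'=KF'$ and $\psi'=\psi\circ N_{K'/K}$. Let $S$ be a finite set of rational primes containing $p$ and the bad primes listed in Section 2. As in \cite{B}, we take as given a base change $\pi'$ of $\pi$ to $G_{/F'}$. This means that $\Pi'$ is the local base change \cite{AC} of $\Pi$ outside $S$ and above $p$.

Let $\GG=\GG_S$ and $\GG'=\GG'_S$ be the Galois groups of the maximal abelian extensions of $K$ and $K'$ unramified outside $S$. The transfer $\ver:\GG\to\GG'$ is induced by the inclusion of ideles. For a character $\eta$ of $\GG$ of finite order and $\chi=\psi\eta$, put
\[
\Lambda(\pi,\chi)=\Omega^{nk}C_k^{\,d}\,
\frac{L^S(s,\Pi\otimes\chi)}{\prod_{w\in\Sigma_p}\gamma(s,\Pi_w\otimes\chi_w,\ee_w^{-1})}\bigg|_{s=\frac{1-n}2},
\qquad C_k=i^{nk}\prod_{j=0}^{n-1}\frac{(k-j-1)!}{(2\boldsymbol\pi)^{k-j}} .
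\]
Here $\ee$ is the character of $\A_F/F$ with $\ee_\infty(x)=\exp(2\boldsymbol\pi i\,\mathrm{Tr}\,x)$, and the $\gamma$-factors are formed with self-dual measures. The number $\Omega$ is the ratio of the $p$-adic and complex CM periods, defined in Lemma \ref{qexp}. Over $F'$ we use $\Omega^p$.

In Section 4 we show that there is an $\OO$-valued measure $\mu_\pi$ on $\GG$ with $\int\eta\,d\mu_\pi=\Lambda(\pi,\psi\eta)$. Put $\mu_F=\mu_\pi$ and $\mu_{F'}=\mu_{\pi'}$.

\textbf{The torsion congruences:} For a $\Gamma$-invariant locally constant function $\epsilon:\GG'\to\Z_p$, consider the congruence
\begin{equation}\label{TC}
\int_{\GG'}\epsilon\,d\mu_{F'}\equiv\Big(\int_{\GG}\epsilon\circ\ver\,d\mu_F\Big)^p .
\end{equation}
For $\Z_p$-valued measures the exponent may be dropped modulo $p$. The validity of \eqref{TC} modulo $p$ for all $\epsilon$ is then equivalent to $\ver(\mu_F)\equiv\mu_{F'}$ modulo the trace ideal \cite[Appendix]{B}.

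The congruence is unchanged if $(\mu_F,\mu_{F'})$ is multiplied by $(ug,u^p\ver(g))$, with $u$ a unit and $g\in\GG$. It is also insensitive to the removal of unramified Euler factors (see Lemma \ref{changeS}). The case treated in \cite{B} is the one where $\epsilon$ factors through $\Gal(F'(p^\infty)/F')$, the Galois group of the maximal abelian extension of $F'$ unramified outside $p\infty$.

\textbf{The Main Theorem:} Let $\rho:G_K\to GL_n(\OO)$ be the Galois representation of $\pi$, and $\bar\rho$ its reduction. Let $\kappa$ be the cyclotomic character and $\omega$ its reduction. Let $U_{w,i}$ be the Iwahori Hecke operator of $\diag(\varpi_w1_i,1_{n-i})$. We consider three conditions.
\begin{enumerate}
\item[(R1)] We have $p>n$, the group $\bar\rho(G_{K(\zeta_p)})$ is enormous, and $\bar\rho(g)$ is a scalar for some $g\in G_K\setminus G_{K(\zeta_p)}$.
\item[(R2)] $\mathrm{Hom}_{G_{K_w}}(\bar\rho,\bar\rho(1))=0$ at each $w\nmid p$ where $K/F$ or $\pi$ ramifies.
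\item[(R3)] Each $w\in\Sigma_p$ is of one of the following types.
\begin{enumerate}
\item[(a)] $\Pi_w$ has an Iwahori-fixed eigenvector of the $U_{w,i}$ with unit eigenvalues, and the diagonal characters $\xi_i$ of the resulting upper triangular form of $\rho|_{G_{K_w}}$ satisfy $\bar\xi_i/\bar\xi_j\neq1,\omega$ for $i<j$.
\item[(b)] $\Pi_w$ is unramified, and $K'/\Q$ is unramified above $w$.
\end{enumerate}
\end{enumerate}
Following \cite{KT}, a finite irreducible subgroup $\mathcal H\subset GL_n(\FF)$ is \emph{enormous} if it has no quotient of order $p$, if $H^0(\mathcal H,\ad^0)=H^1(\mathcal H,\ad^0)=0$, and if every simple submodule of $\ad^0$ contains a non-zero vector fixed by a regular semisimple element of $\mathcal H$. For $n=2$ and $p\ge7$, irreducibility suffices \cite[Lemma 3.2.3]{GN}.

Finally, let $\Theta\subset\GG$ be the finite group generated by the $p$-th roots of unity of the completions $K_w$ above $S$.

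\begin{thm}\label{main}
Let $n\geq1$. The prime $p$ may ramify in $F$, and $F'/F$ may ramify anywhere. Let $\epsilon:\GG'\to\Z_p$ be locally constant and $\Gamma$-invariant.
\begin{enumerate}
\item If $n=1$, or if $\pi$ satisfies \textup{(R1)--(R3)}, then \eqref{TC} holds modulo $\m$. It holds modulo $p$ if moreover $\tr\rho$ and $\hat\psi$ take values in $W$, for instance in $\Z_p$.
\item For every $\pi$, the congruence \eqref{TC} holds modulo $p$ if $\epsilon$ factors through $\GG'/\ver(\Theta)$.
\end{enumerate}
\end{thm}

Local units away from $p$ have trivial image in $\Gal(F'(p^\infty)/F')$. So part (2) gives the following.

\begin{cor}
Suppose that $\zeta_p\notin F_v$ for all $v|p$, as is the case when $p$ is unramified in $F$. Then the torsion congruences on $\Gal(F'(p^\infty)/F')$ hold for all $n$, all $\pi$ and all $F'/F$.
\end{cor}

We also prove a statement with no restriction on $\pi$ or on $\epsilon$. It does not use the existence of $\pi'$.

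\begin{thm}\label{weak}
There is an automorphic representation $\pi_1$ of $G_{/F'}$, unramified outside $S$, with the following properties. At the places of $K'$ outside $S$ of degree one over $F$, its Hecke eigenvalues are congruent to those of $\pi$ modulo $\m$. The congruence \eqref{TC}, with $\mu_{\pi_1}$ in place of $\mu_{F'}$, holds modulo $\m$ for every $\Gamma$-invariant $\epsilon$.
\end{thm}

One expects \eqref{TC} to hold modulo $p$ for all $\pi$ and all $\epsilon$. We do not prove this. Modulo $\m$, what remains is to replace $\pi_1$ by $\pi'$ when $n\geq2$ and (R1)--(R3) fail. We also do not treat the M\"obius--Wall congruences.

\textbf{Earlier work:} The main theorem of \cite{B} assumes that $p$ is unramified in $F$ and that $F'/F$ is unramified outside $p$, together with conditions on the coefficients and on the reflex field. It covers $n=1$, and $n=2$ when the Petersson norm of $\pi$ is a unit. The published version also discusses averaged congruences. For $n=1$, Kim \cite{Ki} proved the congruence under hypotheses that he verified in cyclotomic towers, and Bouganis \cite{B2} proved M\"obius--Wall congruences for CM elliptic curves under a technical assumption. Our Eisenstein series is a variant of those in \cite{HLS,EW,EHLS}.

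\textbf{Strategy of the proof:} We regard the doubling kernel as an operator on automorphic forms whose eigenvalues are the $L$-values. No Petersson norm then appears. Following \cite{RW1} and \cite{B}, we count $\Gamma$-orbits in Fourier expansions, and this gives a congruence between the operators over $F$ and $F'$. We use only the $q$-expansion principle for Hilbert modular forms over $F$, which is known for all $p$.

The Smith-theoretic argument of Treumann and Venkatesh \cite{TV}, applied to an algebra containing these operators, gives Theorem \ref{weak}. To pass from $\pi_1$ to $\pi'$, we show that congruent representations have congruent measures, an analogue of a theorem of Vatsal \cite{Va}. For this we run the Taylor--Wiles method \cite{CHT}, in the form given by Brochard \cite{Bro}, inside one generalized eigenspace of the doubling operators.

Part (2) of Theorem \ref{main} has a separate proof. It uses only class field theory and the integrality of the measures for all sets $S$.

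\textbf{Organization of the article:} Section 2 contains preliminaries. Sections 3 and 4 construct the operators and the measures. Section 5 proves the congruence between Eisenstein series. Section 6 proves Theorem \ref{weak}, and Section 7 proves Theorem \ref{main}.

\section{Measures modulo $p$ and the $q$-expansion principle}

\textbf{Restriction to fixed points:} Let $A$ and $A'$ be profinite abelian groups, with $\Gamma$ acting on $A'$, and let $\ver:A\to A'^{\,\Gamma}$ be a homomorphism. An invariant locally constant function on $A'$ that vanishes on $A'^{\,\Gamma}$ is a trace. So an invariant measure $x'$ defines a measure $\Br(x')\in(\OO/p)[[A'^{\,\Gamma}]]$, by integrating any invariant extension of a function on $A'^{\,\Gamma}$. The map $\Br$ commutes with products of measures and with equivariant push-forward. Hence it is a ring homomorphism.

For $x\in\OO[[A]]$, let $x^{(p)}$ be the $\OO/p$-valued measure $C\mapsto x(C)^p$. We write
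\[
x'\sim x\qquad\text{if}\qquad \Br(x')=\ver(x^{(p)}).
\]
This relation is multiplicative. If $x'\sim x$, and $g'$ is an invariant continuous function with $g'\circ\ver\equiv g^p$, then $\int g'dx'\equiv(\int g\,dx)^p$ modulo $p$. The congruence \eqref{TC} holds modulo $p$ for all $\epsilon$ exactly when $\mu_{F'}\sim\mu_F$. For $a\in\OO$, $y\in A$ and $y'\in A'$ we have
\begin{equation}\label{euler}
1-a^p[\ver y]\sim1-a[y],\qquad
\prod_{\sigma\in\Gamma}(1-a[\sigma y'])\sim1-a[y]\ \text{ if }\prod_{\sigma}\sigma y'=\ver y .
\end{equation}
We use the same notation, coefficient by coefficient, for formal Laurent series.

\begin{lem}\label{nzd}
Let $B$ be a profinite abelian group, and let $g\in B$ have non-zero image under a homomorphism $B\to\Z_p$. For $a\in\OO$, the element $1-a[g]$ is not a zero divisor in $\FF[[B]]$ or in $(\OO/p)[[B]]$.
\end{lem}
\begin{proof}
Filtering by powers of $\m$, we reduce to $\FF[[B]]$, and we may assume $a\ne0$. Choose $r\geq1$ with $a^r=1$. A measure killed by $1-a[g]$ is invariant under $g^r$. Any coset of an open subgroup is stable under a power of $g^r$. That power permutes the cosets of a sufficiently small open subgroup in orbits of length divisible by $p$. So the measure is zero.
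\end{proof}

\textbf{A CM point:} Choose $\delta\in K$ with $\bar\delta=-\delta$ and $\mathrm{Im}\,\sigma(\delta)>0$ for $\sigma\in\Sigma$. Take $\theta$ diagonal and totally positive, and put $z_0=\delta\theta$. By weak approximation we may assume that the diagonal entries of $z_0$ are units above $p$.

We require $S$ to contain $2$, $p$ and the primes ramified in $K'$. Outside $S$, the diagonal entries of $z_0$ must be units, $\psi$ must be unramified, and $\pi$ and $\pi'$ must have vectors fixed by the integral points of $G$. Put $S^p=S\setminus\{p\}$.

Write $\A_f$ for the finite adeles of $F$, and put $F_p=F\otimes\Q_p$ and $O_p=O_F\otimes\Z_p$. We identify $K\otimes\Q_p$ with $F_p\times F_p$, the first factor corresponding to $\Sigma_p$. Then $z_0=(z_p,-z_p)$ with $z_p$ diagonal. Put
\[
\varsigma=\begin{pmatrix}1/2&z_p\\-(2z_p)^{-1}&1\end{pmatrix}\in SL_2(F_p)^n .
\]
Let $M_l$ be the space of functions $f(z,h)$ on $\mathfrak H^{dn}\times SL_2(\A_f)^n$ which, in each of the $n$ variables, are holomorphic Hilbert modular forms of parallel weight $l\geq1$. The level is arbitrary. The $q$-expansion of $f$ is that of $f(z,1)$.

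\begin{lem}\label{qexp}
There is an $\Omega\in\C^\times$, depending only on $(K,\Sigma)$, with the following property. If the $q$-expansion of $f\in M_l$ has coefficients in $\OO$, then $\ev(f):=\Omega^{nl}f(z_0,\varsigma)$ lies in $\OO$. This includes the case $\OO=W$.
\end{lem}
\begin{proof}
First let $n=1$, and let $\mathfrak d$ be the different of $F$. For a sufficiently divisible integer $N$, the function $f(N\tau,1)$ is a form of level $\Gamma_{00}(N^2)$ on the lattices $O_F\tau+\mathfrak d^{-1}$. Such a form is defined over $\OO$ as soon as its $q$-expansion is. This holds for every $N$ and every $F$ (\cite[\S1.2]{Ka}, \cite[\S\S4--5]{DR}).

The point $(z_0,\varsigma)$ corresponds to $A=\C^\Sigma/\Sigma(\mathfrak a)$, where the completion of the lattice $\mathfrak a\subset K$ consists of the elements
\[
(x,y)\,\varsigma^{-1}\binom{z_0}{1},\qquad x\in N^{-1}\widehat O_F,\quad y\in\mathfrak d^{-1}\widehat O_F .
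\]
The level structure is given by the coordinate $y$. At $p$ the two entries of $\varsigma^{-1}\binom{z_0}1$ are $(0,-2z_p)$ and $(1,0)$. Thus $\mathfrak a_p=\mathfrak d^{-1}O_p\times N^{-1}O_p$, and $A$ has complex multiplication by an order that is maximal at $p$.

Its $p$-divisible group is therefore the product of the multiplicative group $A[\Sigma_p^\infty]$ and an \'etale group. So $A$ is the canonical lift of its reduction, and is defined over $W$ with its polarization. The level structure at $p$ extends to the isomorphism $\mu_{p^\infty}\otimes\mathfrak d^{-1}\cong A[\Sigma_p^\infty]$ given by the first factor of $\mathfrak a_p$. This isomorphism and the prime-to-$p$ level structure are defined over $W$, since the residue field is algebraically closed. We obtain a canonical nowhere vanishing differential on $A_{/W}$.

The identity of $\C^\Sigma$ gives quasi-isogenies between the varieties obtained from different $N$ and $z_0$. They are isomorphisms on $A[\Sigma_p^\infty]$ and respect its trivialization. So the ratio of the canonical differential to the analytic one is independent of these choices. The algebraic value of $f$ at the canonical differential is thus $\Omega^lf(z_0,\varsigma)$ for a fixed $\Omega$, and it lies in $\OO$.

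Now let $n$ be arbitrary. At a fixed level, the one-variable forms with coefficients in $\OO$ span the whole space and form a saturated submodule of the ring of $q$-series. This module has a basis dual to a finite set of Fourier coefficients. Hence $f$ is an $\OO$-linear combination of products of $n$ integral forms.
\end{proof}

\section{Siegel Eisenstein series and the doubling method}

We work over $F$. Everything in this section applies equally over $F'$, with the same $z_0$ and $\varsigma$.

\textbf{The groups:} Let $J=\left(\begin{smallmatrix}0&-1_n\\1_n&0\end{smallmatrix}\right)$ and $H=\{g:g^*Jg=J\}$. The group $H$ contains $SL_2^n$. Let $P$ be its Siegel parabolic, and put $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ for $x$ in the space $\Her$ of hermitian matrices. On $\Her$ we use the self-dual measures for $\ee(\tr xy)$. Define $\iota:G\times G\to H$ by
\[
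\iota(a,b)=C\diag(a,b)C^{-1},\qquad C=\begin{pmatrix}z_0&-z_0\\1&1\end{pmatrix}.
\]
The bottom row of $\iota(a,b)$ is $\big(\frac12(a-b)z_0^{-1},\frac12(a+b)\big)$. At infinity $\iota(a,b)$ fixes $z_0$, with automorphy factor $j(\iota(a,b),z_0)=\det a$. Using $\Sigma_p$, we identify $G(F_p)$, $H(F_p)$ and $\Her(F_p)$ with $GL_n(F_p)$, $GL_{2n}(F_p)$ and $M_n(F_p)$. Then
\begin{equation}\label{conj}
\iota(a,b)\varsigma=\varsigma\diag(z_pbz_p^{-1},a)\qquad(a,b\in G(F_p)).
\end{equation}

Let $\chi=\psi\eta$, and write $\chi_p=(\chi_1,\chi_2)$. Let $c$ be a product of positive powers of the primes in $S^p$, such that the conductor of $\chi$ divides $cp^\infty$. Define $U=U^pU_p\subset G(\A_f)$ as follows.
\begin{itemize}
\item Outside $S$, the group $U_v$ consists of the integral points.
\item Above $S^p$, it consists of the elements $\equiv1\bmod 2c$.
\item $U_p$ is a principal congruence subgroup of $U_0=GL_n(O_p)$ on which $\chi_1\circ\det$ is trivial.
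\end{itemize}
A compact open subgroup $V$ with component $U_v$ at one place above $S^p$ is \emph{neat}, meaning that $G(F)\cap gVg^{-1}=1$ for all $g$. Indeed this intersection is finite and $U_v$ is torsion-free.

\textbf{The local sections:} We use sections with $\phi_v(yg)=\chi_v(\det D)^{-1}|\det D|_K^{-s}\phi_v(g)$, for $y\in P$ with lower right block $D$. At infinity take $\phi(g)=j(g,z_0)^{-k}|j(g,z_0)|^{-2s}$. Outside $S$ take the spherical section with $\phi_v(1)=1$. Above $S$ take the sections supported on the big cell with
\begin{align*}
\phi_v(Jn(x))&=\mathbf 1_{\mathfrak L_v}(x),& \mathfrak L_v&=\Her(F_v)\cap cz_0M_n(O_{K,v})\quad(v\nmid p),\\
\phi_p(Jn(x))&=\int\mathbf 1_{U_p}(\tilde\beta)\,\ee_p(\tr\beta x)\,d\beta,&\tilde\beta&=-2\beta z_p .
\end{align*}
Let $c_0$ be the idele of $K$ equal to $\det z_0$ above $S^p$, to $\det(-2z_p)$ in both factors above $p$, and to $1$ elsewhere. Let $\tau$ be the quadratic character of $K/F$, and put $d^S(s)=\prod_{j=0}^{n-1}L^S(2s-j,\chi|_{\A_F^\times}\tau^j)$. For $z=g_\infty z_0$ and $g\in H(\A_f)$ define
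\[
E(z,g,s)=C_k^{\,d}\,\chi(c_0)^{-1}d^S(s)\,j(g_\infty,z_0)^k\sum_{\gamma\in P(F)\backslash H(F)}\phi(\gamma g_\infty g).
\]
This series has a meromorphic continuation in $s$.

\textbf{Fourier expansion:} Let $v$ lie outside $S$. For $h\in H(F_v)$, let $[h]$ be the class of $(\det D)^{-1}$ in $K_v^\times/O_{K,v}^\times$, where $D$ comes from an Iwasawa decomposition of $h$. For non-singular $\beta$ consider the formal series
\begin{equation}\label{siegel}
w_{\beta,v}(g)=\prod_{j=0}^{n-1}\big(1-(\tau(v)Nv)^j[\varpi_v]\big)\int_{\Her(F_v)}[Jn(x)g]\,\ee_v(-\tr\beta x)\,dx .
\end{equation}
Each coefficient of the integral is an integral over a compact open set.

For $g=1$ this is the normalized Siegel series. It is a polynomial in $[\varpi_v]$ over $\Z$, equal to $1$ for unimodular $\beta$ and to $0$ for non-integral $\beta$ \cite[Theorem 13.6]{Sh1}. The Iwasawa decomposition reduces the general case to this one, at the cost of a root of unity of order prime to $p$, a power of $Nv$ and a group element. So $w_{\beta,v}(g)$ is a finite sum with coefficients in $W$.

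Put $w_\beta(g)=\prod_vw_{\beta,v}(g_v)$, and put $\mathfrak L=\prod_v\mathfrak L_v$ over the places above $S^p$. Define $\mathbf v(\beta)=\vol(\mathfrak L)\mathbf 1_{\mathfrak L^\vee}(\beta)$. It lies in $W$, since $\vol(\mathfrak L)^2$ is a rational number prime to $p$.

\begin{lem}\label{fourier}
$E(z,g,s)$ is finite at $s=0$, and its value $E(z,g)$ is holomorphic in $z$. If $g_v=1$ above $S^p$ and $g_p=\diag(1,a)$, then
\[
E(z,g)=\frac{\chi_2(\det a)}{\chi(c_0)\,|\det a|_p^{n}}\sum_{\beta>0,\ \tilde\beta\in aU_p}N_{F/\Q}(\det\beta)^{k-n}\,\mathbf v(\beta)\,\chi(w_\beta(g))\,\ee_\infty(\tr\beta z).
\]
\end{lem}
\begin{proof}
For such $g$ only the big cell contributes. By Poisson summation, every Fourier coefficient is a product of local integrals.

Above $S^p$ these give $\mathbf v(\beta)$. At $p$ we have $Jn(x)\diag(1,a)=\diag(a,1)Jn(xa)$, so the integral is $\chi_2(\det a)|\det a|_p^{s-n}\mathbf 1_{aU_p}(\tilde\beta)$. In particular all singular coefficients vanish. The places outside $S$, together with $d^S(s)$, give $(\chi|\cdot|_K^s)(w_\beta(g))$.

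For non-singular $\beta$, the integral at a real place is holomorphic in $s$. At $s=0$ it vanishes unless $\beta>0$, and it then equals $C_k^{-1}\det(\beta)^{k-n}\ee(\tr\beta z)$ (\cite{Sh2}, \cite[\S18]{Sh1}). The constant comes from Fourier inversion applied to
\[
\int_{\beta>0}\det(\beta)^{k-n}\ee(\tr\beta z)\,d\beta=C_k\det(z)^{-k}.
\]

So all Fourier coefficients are finite at $s=0$ and have the stated values. By weak approximation the elements with $g_S=1$ determine $E$, and the first assertion follows.
\end{proof}

\textbf{The doubling identity:} Let $e\in G(\A_f)$ be the central element equal to $-1$ above $S^p$ and to $1$ elsewhere.

\begin{lem}\label{doubling}
For $f\in\pi^U$ and $b\in G(\A_f)$,
\[
\Omega^{nk}\sum_{a\in G(F)\backslash G(\A_f)/U}\chi(\det a)\,E(z_0,\iota(a,b)\varsigma)\,f(a)=\Lambda(\pi,\chi)\,f(be).
\]
\end{lem}
\begin{proof}
Give $G(F\otimes\mathbb R)$ and each component of $U$ volume one. Since $U$ is neat, the sum is an integral over $G(F)\backslash G(\A_F)$. Since $\theta$ is anisotropic, $\iota(G(F),1)$ is a set of representatives for $P(F)\backslash H(F)$. So for large $\mathrm{Re}\,s$ the unnormalized integral unfolds to
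\[
\int_{G(\A_F)}\mathcal K(g)f(bg)\,dg,\qquad\mathcal K(g)=\phi(\iota(1,g^{-1})\varsigma).
\]
At infinity $\mathcal K=1$. The places outside $S$ give $L^S(s+\frac{1-n}2,\Pi\otimes\chi)/d^S(s)$, by the unramified doubling computation \cite{GPR,Li}.

Above $S^p$, write $g^{-1}=-u$. The bottom row of $\iota(1,g^{-1})$ is $D(1,x)$, with $D=\frac12(1+u)z_0^{-1}$ and $x=z_0(1+u)^{-1}(1-u)$. We have $x\in\mathfrak L_v$ if and only if $u\in U_v$. Hence $\mathcal K_v(g)=\chi_v(\det z_0)|\det z_0|_K^s\mathbf 1_{U_v}(-g)$.

At $p$, the bottom row of $\iota(1,g^{-1})\varsigma$ is $D(1,x)$ with $x=D^{-1}=-2z_pg$, and its determinant is $\det g^{-1}$. Hence
\[
\mathcal K_p(g)=\chi_1\chi_2(\det(-2z_p))\,\chi_1(\det g)\,|\det g|_p^s\int_{U_p}\ee_p(\tr yg)\,dy .
\]
This is a Godement--Jacquet kernel. By the local functional equation \cite{GJ}, it acts on $U_p$-fixed vectors by the scalar
\[
\chi_1\chi_2(\det(-2z_p))\prod_{w\in\Sigma_p}\gamma\big(s+\tfrac{1-n}2,\Pi_w\otimes\chi_w,\ee_w^{-1}\big)^{-1}.
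\]
Multiply the local factors and continue to $s=0$.
\end{proof}

\section{Construction of the $p$-adic measures}

Let $X=G(F)\backslash G(\A_f)/U^p$, and let $\mathcal S(\OO)$ be the module of locally constant functions $X\to\OO$. Let $\epsilon=\sum c_\eta\eta$ be a locally constant function $\GG\to\OO$, and take $c$ large enough for all the characters $\psi\eta$. Let $\LL(\epsilon)$ be the operator that acts on each automorphic representation $\pi$ by the scalar $\sum c_\eta\Lambda(\pi,\psi\eta)$. It preserves every level and commutes with all Hecke operators.

Let $\BB$ be a set of representatives of $G(F)\backslash G(\A_f)/U^pU_0$ whose components above $S^p$ are trivial. Let $c_1$ be $c_0$ with its $\Sigma_p$-component replaced by $1$. For $x\in F^\times$, write $\langle x\rangle$ for the $p$-adic unit $N_{F/\Q}(x)|x|_p$.

\begin{prop}\label{integral}
Let $f\in\mathcal S(\OO)$, and let $b\in G(\A_f)$ satisfy $b_S=1$. Then $(\LL(\epsilon)f)(be)=\ev(\mathcal E)$ for a form $\mathcal E\in M_k$ with $q$-expansion
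\begin{equation}\label{expansion}
\sum_{a\in\BB}\ \sum_{\beta>0,\ \tilde\beta\in a_pU_0}f(a^p\tilde\beta)\,\langle\det\beta\rangle^{-n}\,\mathbf v(\beta)\Big(\int\epsilon\hat\psi\;dm_{a,\beta}\Big)\,q^{\diag\beta},
\end{equation}
where $m_{a,\beta}=[c_1^{-1}\det(a^p)(\det\beta)_{\Sigma_p}]\,w_\beta(\iota(a,b))\in W[\GG]$. In particular $\LL(\epsilon)$ preserves $\mathcal S(\OO)$.

The same holds over $F'$, with a form $\mathcal E'\in M_{pk}$ over $F$ and with exponents $\mathrm{Tr}_{F'/F}\diag\beta$.
\end{prop}
\begin{proof}
By linearity, we may prove the formula for $\epsilon=\eta$. Choose $U_p$ fixing $f$. The elements $a\in\BB\cdot(U_0/U_p)$ represent $G(F)\backslash G(\A_f)/U$. For diagonal $z$ and $h\in SL_2(\A_f)^n$, put
\[
\mathcal E(z,h)=\sum_a\chi(\det a)f(a)\,E\big(z,h\,\iota(a,b)^p\diag(1,a_p)\big).
\]
By \eqref{conj} and Lemma \ref{doubling}, $\ev(\mathcal E)=(\LL(\eta)f)(be)$.

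Now apply Lemma \ref{fourier}. The $p$-component of $\chi(\det a)$ is $\chi_1\chi_2^{-1}(\det a_p)$. For $\tilde\beta\in a_pU_p$ we may replace $a_p$ by $\tilde\beta$ in $\chi_1(\det a_p)$, in $|\det a_p|_p$ and in $f(a)$. Finally,
\[
N_{F/\Q}(\det\beta)^k\chi_1(\det\beta)=(\eta\hat\psi)\big((\det\beta)_{\Sigma_p}\big).
\]
This gives \eqref{expansion}. For $\OO$-valued $\epsilon$ its coefficients lie in $\OO$. The points $be$ are dense in $X$ by weak approximation, so Lemma \ref{qexp} gives integrality.

Over $F'$ we restrict the Eisenstein series further, to $SL_2^n$ over $F$. The weight becomes $pk$, and $\ev$ supplies the factor $(\Omega^p)^{nk}$.
\end{proof}

The operators $\LL(\epsilon)$ act on the finite free $\OO$-module of forms of a level at which $\pi$ occurs. Their eigenvalues on $\pi$ are therefore integral and lie in one finite extension. These eigenvalues define the measure $\mu_\pi$.

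\section{Congruences between Eisenstein series}

We use the same integer $c$ over $F$ and $F'$. The group $\Gamma$ acts on $X'$, and $\LL'(\epsilon)$ commutes with this action when $\epsilon$ is invariant.

\begin{lem}\label{reps}
We can choose $\BB'$ as the disjoint union of $\BB$, a union of free $\Gamma$-orbits, and a set of elements $a$ of the following kind: $a^p$ is fixed by $\Gamma$, and the coset $a_pU_0'$ is $\Gamma$-stable but has no fixed element.
\end{lem}
\begin{proof}
Free orbits of classes lift to free orbits of representatives. Suppose that the class of $a$ is fixed, so that $\sigma(a)=\gamma_\sigma au_\sigma$ with $\gamma_\sigma\in G(F')$ and $u_\sigma\in U'^pU_0'$. By neatness $\gamma_\sigma$ is unique, so $\sigma\mapsto\gamma_\sigma^{-1}$ is a cocycle. By Springer's theorem, hermitian forms that become isomorphic in an extension of odd degree are isomorphic. Thus $H^1(\Gamma,G(F'))=1$ (see also \cite[Section 6]{B}), and we may assume $\gamma_\sigma=1$.

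For $v\nmid p$ we have $H^1(\Gamma,U'_v)=1$. Above $S^p$ this is because $U'_v$ has order prime to $p$, and outside $S$ it is Lang's theorem. So we may assume that $a^p$ is fixed. Weak approximation in $G(F)$ then makes $a$ trivial above $S^p$. If $a_pU_0'$ has a fixed element, the class of $a$ comes from $\BB$.

Finally, suppose that $a_1=\gamma a_2u$ with $a_1,a_2\in\BB$. Neatness gives $\sigma(\gamma)=\gamma$, and then $\sigma(u)=u$. So $a_1=a_2$.
\end{proof}

For a $\Gamma$-invariant $f'\in\mathcal S'(\FF)$, define $\Res f'\in\mathcal S(\FF)$ by $(\Res f')(x)=f'(x)^{1/p}$.

\begin{prop}\label{operator}
Let $\epsilon:\GG'\to\Z_p$ and $f'\in\mathcal S'(\FF)$ be locally constant and $\Gamma$-invariant. Then
\[
\Res(\LL'(\epsilon)f')=\LL(\epsilon\circ\ver)\Res f' .
\]
\end{prop}
\begin{proof}
Lift $f'$ and $f=\Res f'$ by Teichm\"uller representatives, and fix $b\in G(\A_f)$ with $b_S=1$. Let $\mathcal E'$ and $\mathcal E$ be the forms of Proposition \ref{integral} for $(\epsilon,f')$ and $(\epsilon\circ\ver,f)$. Both $\mathcal E'$ and $\mathcal E^p$ lie in $M_{pk}$. By Lemma \ref{qexp} it suffices to show that their $q$-expansions agree modulo $p$.

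Take $\BB'$ as in Lemma \ref{reps}. A free orbit in $\BB'$ contributes $p$ equal sums to \eqref{expansion}. For each remaining $a$, the group $\Gamma$ permutes the indices $\beta$ and preserves both the coefficient and the exponent. So modulo $p$ only the $\beta\in\Her(F)$ contribute. These occur only for $a\in\BB$, and the surviving pairs $(a,\beta)$ are exactly the indices of $\mathcal E$. We show that each surviving term is congruent to the $p$-th power of the corresponding term of $\mathcal E$. This is clear for $f'(a^p\tilde\beta)$, for $\langle\det\beta\rangle$ and for the power of $q$.

\emph{The places above $S^p$.} Here $p$ is invertible, so $\mathfrak L'^{\,\Gamma}=\mathfrak L=\mathrm{Tr}\,\mathfrak L'$. Thus $\beta\in\mathfrak L'^{\,\vee}$ if and only if $\beta\in\mathfrak L^\vee$. The finite group $\mathfrak L'/(\mathfrak L\otimes O_{F'})$ has no non-zero fixed element, so its order is $\equiv1$ modulo $p$. Computing dual lattices gives
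\[
\vol(\mathfrak L\otimes O_{F'})=\vol(\mathfrak L)^p\prod_v Nv^{-n^2(p-1)/2},
\]
where $v\nmid p$ runs over the places ramified in $F'/F$. These satisfy $Nv\equiv1$ modulo $p$. Hence $\mathbf v'(\beta)\equiv\mathbf v(\beta)^p$.

\emph{The places outside $S$.} Let $g=\iota(a,b)_v\in H(F_v)$. We claim that $\prod_{v'|v}w'_{\beta,v'}(g)\sim w_{\beta,v}(g)$. For the first factor of \eqref{siegel} this follows from \eqref{euler}.

Since $F'/F$ is unramified at $v$, every $\Gamma$-fixed class is $\ver y$ for a unique $y$. The coefficient of $\ver y$ in the integral over $\Her(F'\otimes F_v)$ is an integral over a $\Gamma$-stable compact open set. The fixed points of this set form the set that gives the coefficient of $y$ over $F$. Cut it into cosets of a small lattice $\mathfrak M\otimes O_{F'}$, which has volume $\vol(\mathfrak M)^p$. The fixed cosets correspond to the cosets $x+\mathfrak M$ over $F$, and on them the character equals $\ee_v(-\tr\beta x)^p$. The other cosets contribute a multiple of $p$. This proves the claim.

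The idele in $m'_{a,\beta}$ is the transfer of the one in $m_{a,\beta}$. Therefore $m'_{a,\beta}\sim m_{a,\beta}$. Since $\hat\psi'\circ\ver=\hat\psi^p$ and $\epsilon\equiv\epsilon^p$, we obtain
\[
\int\epsilon\hat\psi'\,dm'_{a,\beta}\equiv\Big(\int(\epsilon\circ\ver)\hat\psi\,dm_{a,\beta}\Big)^p\pmod p .\qedhere
\]
\end{proof}

\section{A base change modulo $p$}

Let $T_{w,i}$ be the spherical Hecke operator of $\diag(\varpi_w1_i,1_{n-i})$ at a split place $w$ outside $S$. The next theorem implies Theorem \ref{weak}, by taking $V'$ small and $\Sigma_o$ empty.

\begin{thm}\label{smith}
Let $V'=\prod V'_v$ be a neat $\Gamma$-stable level over $F'$, with $V'_v=U'_v$ outside $S$, and put $V=V'^{\,\Gamma}$. Suppose that $V'$ is the Iwahori subgroup above a set $\Sigma_o\subset\Sigma_p$. Let $f\in\pi^V$ be a non-zero eigenvector of the $U_{w,i}$, $w\in\Sigma_o$, with eigenvalues $u_{w,i}$. Then there are an automorphic representation $\pi_1$ of $G_{/F'}$ and an eigenvector in $\pi_1^{V'}$ such that the following hold modulo $\m$.
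\begin{enumerate}
\item For $w'|w$ outside $S$ and of degree one over $F$, the eigenvalue of $T_{w',i}$ is that of $T_{w,i}$ on $\pi$.
\item For $w'|w\in\Sigma_o$ with residue degree $r$, the eigenvalue of $U_{w',i}$ is $u_{w,i}^{\,r}$.
\item $\int\epsilon\,d\mu_{\pi_1}\equiv(\int\epsilon\circ\ver\,d\mu_\pi)^p$ for all invariant locally constant $\epsilon:\GG'\to\Z_p$.
\end{enumerate}
\end{thm}
\begin{proof}
Scale $f$ so that its reduction $\bar f$ is defined and non-zero. By neatness, $G(F)\backslash G(\A_f)/V$ injects into the corresponding set for $V'$. Let $f_0$ be the function equal to $\bar f^{\,p}$ on the image and to zero elsewhere. It is $\Gamma$-invariant, and $\Res f_0=\bar f$.

Let $t$ be a product of matrices $\diag(\varpi_w1_i,1_{n-i})$ with $w\in\Sigma_o$, where $\varpi_w$ is a uniformizer of $K_w$. Let $U_t$ and $U'_t$ be its Hecke operators over $F$ and $F'$. We claim that
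\begin{equation}\label{Ut}
\Res(U'_tf_0)=U_t\bar f .
\end{equation}
For $x\in G(\A_f)$ we have $(U'_tf_0)(x)=\sum_yf_0(xyt)$. Here $y$ runs over $N_0'/tN_0't^{-1}$, and $N_0'$ is the group of integral upper unipotent matrices above $\Sigma_o$. Only the $\Gamma$-fixed cosets matter.

Suppose that the coset of $y$ is fixed and $f_0(xyt)\ne0$. Then $\gamma xytu$ is fixed by $\Gamma$ for some $\gamma\in G(F')$ and $u\in V'$. By neatness $\gamma$ is fixed, and hence so is $ytu$. Above $\Sigma_o$ write $u=y_1u_0u_-$, with $y_1\in N_0'$, $u_0$ diagonal and $u_-$ lower unipotent. Then
\[
ytu=(y\,ty_1t^{-1})(tu_0)u_- .
\]
This factorization is unique, so $y\,ty_1t^{-1}$ is fixed. Thus the coset of $y$ comes from $F$, which proves \eqref{Ut}.

For $w$ outside $S$ whose place of $F$ splits completely in $K'$, put $T'_{w,i}=\prod_{w'|w}T_{w',i}$. Its cosets are $p$-tuples of cosets of $T_{w,i}$, permuted cyclically by $\Gamma$. So $\Res T'_{w,i}=T_{w,i}\Res$ on invariant functions.

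Let $\mathcal A_0$ be the $\FF$-algebra generated by the $U'_t$, the $T'_{w,i}$ and the $\LL'(\epsilon)$ with $\epsilon$ invariant, acting on $\FF$-valued forms of level $V'$. It is commutative and commutes with $\Gamma$. Choose $x_0\in G(\A_f)$ with $\bar f(x_0)\neq0$. In a monomial we may apply the operators $U'_t$ first. Then \eqref{Ut} and Proposition \ref{operator} give
\[
(Tf_0)(x_0)=\lambda(T)f_0(x_0)\qquad(T\in\mathcal A_0).
\]
Here $\lambda:\mathcal A_0\to\FF$ is a homomorphism. It sends each generator to the $p$-th power of the eigenvalue on $\bar f$ of the corresponding operator over $F$.

Let $\mathcal A$ be generated by $\mathcal A_0$ and the individual operators $T_{w',i}$ and $U_{w',i}$. The idempotent of $\mathcal A_0$ attached to $\lambda$ is a sum of idempotents $e_{\mathfrak n}$, where $\mathfrak n$ runs over the maximal ideals of $\mathcal A$ above $\ker\lambda$. The numbers $(e_{\mathfrak n}f_0)(x_0)$ are constant on $\Gamma$-orbits and have non-zero sum. So some $\mathfrak n$ is fixed by $\Gamma$.

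Modulo this $\mathfrak n$, the operators $T_{w',i}$ and $U_{w',i}$ are independent of $w'|w$. Now $\lambda$ prescribes $\prod_{w'|w}T_{w',i}$ and $\prod_{w'|w}U_{w',i}^{e(w'/w)}$, and $p$-th roots in $\FF$ are unique. So the eigenvalues modulo $\mathfrak n$ are those in (1)--(3). All these operators come from commuting operators on the $\OO$-valued forms of level $V'$. By the Deligne--Serre lemma, $\mathfrak n$ lifts to an eigensystem in characteristic zero.
\end{proof}

\section{Proof of the torsion congruences}

The measure $\mu_{F'}$ is $\Gamma$-invariant, because $\pi'$ is a base change. Put
\[
\nu_S=\Br(\mu_{F'})-\ver(\mu_F^{(p)})\in(\OO/p)[[\GG_S'^{\,\Gamma}]] .
\]

\begin{lem}\label{changeS}
Let $T\supset S$ be finite, and let $B$ be the quotient of $\GG'_S$ by a finite subgroup. The image of $\nu_T$ in $(\OO/p)[[B]]$ vanishes if and only if the image of $\nu_S$ does. The same holds in $\FF[[B]]$.
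\end{lem}
\begin{proof}
Under push-forward, the measures for $T$ become $\mathcal P\mu_F$ and $\mathcal P'\mu_{F'}$, where $\mathcal P$ and $\mathcal P'$ are the inverse Euler factors above $T\setminus S$. The element $\mathcal P$ is a product of terms $1-a[w]$. The numbers $a$ are $p$-integral, because Hecke eigenvalues are. By \eqref{euler} we have $\mathcal P'\sim\mathcal P$. So the image of $\nu_T$ is $\ver(\mathcal P^{(p)})\nu_S$. Each $\ver[w]$ is non-trivial in the cyclotomic $\Z_p$-extension, so Lemma \ref{nzd} applies.
\end{proof}

\subsection{Congruent representations; proof of Theorem \ref{main}(1)}

We use the following facts \cite{La,Shin,Gu,Ca1,Ca2}, \cite[\S2]{Th}. An automorphic representation $\pi$ of $G$ has a semisimple Galois representation $\rho_\pi$, with $\rho_\pi^c\cong\rho_\pi^\vee\otimes\kappa^{1-n}$. Suppose that $\rho_\pi$ is irreducible. Then:
\begin{itemize}
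\item Above $p$ it is de Rham, with Hodge--Tate weights $0,\dots,n-1$.
\item Wherever $\Pi_w$ is defined, the Frobenius-semisimple Weil--Deligne representation of $\rho_\pi$ corresponds to $\Pi_w\otimes|\det|^{(1-n)/2}$.
\item If $w|p$ and the $U_{w,i}$ have an eigenvector with unit eigenvalues $u_i$, then $\rho_\pi|_{G_{K_w}}$ is upper triangular. Its diagonal characters are $\xi_i=\kappa^{1-i}\mathrm{unr}(u_i/u_{i-1})$, where $u_0=1$.
\end{itemize}
In particular, \emph{an irreducible $\rho_\pi$ determines $\mu_\pi$}.

Suppose that $\rho_\pi$ is irreducible, and that $\tr\rho_\pi$ and $\hat\psi$ are $W$-valued. For $\Z_p$-valued $\epsilon$, the operator $\LL(\epsilon)$ is defined over $W$ by Proposition \ref{integral}. A Galois conjugate of $\pi$ over $W[1/p]$ therefore has the conjugate measure. It also has the same Galois representation, so $\mu_\pi$ is $W$-valued. This applies to $\pi$ and to $\pi'$. It thus suffices to prove the congruence modulo $\m$.

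\textbf{The case $n=1$:} Take $\pi_1$ from Theorem \ref{weak}. Then $\Pi_1/\Pi'$ is a character $\xi$ of $\GG'$ of finite order, and $\xi\equiv1$ modulo $\m$ by Chebotarev's theorem. Hence $\mu_{\pi_1}=\xi\mu_{\pi'}\equiv\mu_{\pi'}$, which proves the assertion.

From now on assume (R1)--(R3). These conditions persist over $K'$. The image of $G_{K(\zeta_p)}$ is unchanged, since it has no quotient of order $p$, and $g$ may be replaced by $g^p$. Condition (R2) persists because a $p$-group has a non-zero fixed vector in any non-zero $\FF$-representation. Condition (R3) persists because $\FF^\times$ has no $p$-torsion.

By (R1) and Chebotarev's theorem, there is a place $v_a$ of $F$ outside $S$, split in $K$, at which $\bar\rho$ is scalar and $Nv_a\not\equiv1$ modulo $p$. The vanishing in (R2) holds there too. We call $v_a$ and the places in (R2) \emph{bad}.

\textbf{The deformation ring:} Let $Q$ be a finite set of places of $F'$, outside $S$ and not above $v_a$. We require that they split completely in $K'(\zeta_p)$ and that $\bar\rho(\mathrm{Frob})$ has distinct eigenvalues at each of them. Let $R$ be the universal ring of deformations $\tilde\rho$ of $\bar\rho|_{G_{K'}}$ with $\tilde\rho^c\cong\tilde\rho^\vee\otimes\kappa^{1-n}$, subject to the following local conditions \cite[\S\S2.1--2.4]{CHT}.
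\begin{itemize}
\item There is no condition at $Q$ or above the bad places.
\item At the other places not above $p$, $\tilde\rho$ is unramified.
\item Above a place of type (a), $\tilde\rho$ is upper triangular, and its $i$-th diagonal character lifts $\bar\xi_i$ and equals $\kappa^{1-i}$ on inertia.
\item Above a place of type (b), $\tilde\rho$ is Fontaine--Laffaille.
\end{itemize}
The representation $\rho|_{G_{K'}}$ gives a homomorphism $R\to\OO$.

\begin{lem}\label{primes}
There is a non-empty set $Q$ such that $R/\m R$ has embedding dimension at most $n|Q|$.
\end{lem}
\begin{proof}
The polarization extends $\ad=\ad\bar\rho$ to a self-dual $G_{F'}$-module with $H^0(F',\ad)=0$. The tangent space of $R/\m R$ is a Selmer group in $H^1(F',\ad)$, with local conditions $L_v$. By the Greenberg--Wiles formula, its dimension is at most that of the dual Selmer group plus $\sum_v\delta_v$, where $\delta_v=\dim L_v-h^0(F'_v,\ad)$. We compute the $\delta_v$.

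At a real place, $\delta_v\le-n(n-1)/2$. At an unramified place, $\delta_v=0$. Where there is no condition, $\delta_v=h^0(F'_v,\ad(1))$. This is $0$ above the bad places and $n$ at $Q$. For type (b), $\delta_v=[F'_v:\Q_p]\,n(n-1)/2$ by \cite[\S2.4.1]{CHT}.

For type (a), let $\mathfrak b\supset\mathfrak u$ be the upper triangular and the strictly upper triangular matrices. Then $L_v$ is the image of the classes in $H^1(\mathfrak b)$ whose image in $H^1(\mathfrak b/\mathfrak u)$ is unramified. The long exact sequence gives $\dim L_v\le h^1(\mathfrak u)+h^0(\mathfrak b)$. By (R3), $h^0(\mathfrak u)=h^2(\mathfrak u)=0$. So $\delta_v\leq[F'_v:\Q_p]\,n(n-1)/2$.

Thus $\sum_v\delta_v\le n|Q|$, and it remains to kill the dual Selmer group. Let $0\ne x\in H^1(F',\ad(1))$. Let $L$ be the extension of $K'(\zeta_p)$ cut out by $\bar\rho$, with group $\mathcal H$. Since $\mathcal H$ is enormous, $H^1(\mathcal H,\ad)=0$. As $[K'(\zeta_p):F']$ is prime to $p$, the restriction of $x$ to $G_L$ is non-zero.

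The span of $x(G_L)$ is then a non-zero submodule of $\ad=\FF\oplus\ad^0$. It contains a non-zero vector fixed by a regular semisimple $h\in\mathcal H$, so it is not contained in $(h-1)\ad$. Hence some lift $g\in G_{K'(\zeta_p)}$ of $h$ has $x(g)\notin(h-1)\ad$. Chebotarev's theorem gives a place, admissible for $Q$, at which $x$ is non-zero. Adding this place to $Q$ removes $x$ from the dual Selmer group. Finitely many steps suffice.
\end{proof}

Fix such a $Q$. By Lemma \ref{changeS} we may enlarge $S$ to contain the primes below $v_a$ and $Q$. Choose the level $V'$ as follows.
\begin{itemize}
\item Above the bad places it is $U'_v$, with $c$ large.
\item Above the places of type (a) it is the Iwahori subgroup.
\item Everywhere else it is the base change to $F'$ of a hyperspecial subgroup fixing a non-zero vector of $\pi$. Outside $S$ we take $U'_v$.
\end{itemize}
Note that ramification of $F'/F$, of $\psi$ or of $\epsilon$ does not affect $V'$. This level is $\Gamma$-stable, and it is neat because of $v_a$. Let $\pi_1$ be given by Theorem \ref{smith}, applied to the set of places of type (a) and to the eigenvectors in (R3). Then $\bar\rho_{\pi_1}\cong\bar\rho|_{G_{K'}}$. Together with Theorem \ref{smith}(3), the next proposition proves Theorem \ref{main}(1).

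\begin{prop}
We have $\mu_{\pi_1}\equiv\mu_{\pi'}$ modulo $\m$.
\end{prop}
\begin{proof}
Let $V_0\subset V'$ be the subgroup that is Iwahori at $Q$. Let $V_1$ be the kernel of the diagonal map from $V_0$ onto $\Delta=\prod_{v\in Q}(k_v^\times\otimes\Z_p)^n$, where $k_v$ is the residue field. By neatness, the $\OO$-valued forms of level $V_1$ are free over $\OO[\Delta]$.

On these forms consider the commutative algebra generated by
\begin{itemize}
\item the group $\Delta$ and the $T_{w,i}$ at split places outside $S$,
\item the $U_{w,i}$ at $Q$ and above the places of type (a),
\item all the operators $\LL'(\epsilon)$.
\end{itemize}
Refine the eigenvector of Theorem \ref{smith} to an eigenvector in $\pi_1^{V_0}$. It defines a maximal ideal of this algebra. Let $M$ be the localization of the space of forms at that ideal. It is a non-zero direct summand, so it is free over $\OO[\Delta]$. By construction,
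\begin{equation}\label{block}
\mu_{\pi_2}\equiv\mu_{\pi_1}\pmod\m\quad\text{for every $\pi_2$ that contributes to $M$.}
\end{equation}

Each such $\rho_{\pi_2}$ is a point of $R$. Above a place of type (a), this uses Theorem \ref{smith}(2), which shows that the residual diagonal characters are the $\bar\xi_i$ in the given order. Since $\bar\rho|_{G_{K'}}$ is irreducible, $R$ is topologically generated by the traces of Frobenius elements at split places. So $R$ acts on $M$, these traces acting as the $T_{w,1}$.

At $v\in Q$ the universal deformation is a sum of $n$ tamely ramified characters with distinct reductions. We order them by the residual eigenvalues of the $U_{w,i}$. Their restrictions to inertia give a homomorphism $\OO[\Delta]\to R$, which is compatible with the action of $\Delta$ on $M$. Indeed $\pi_{2,v}$ is the irreducible principal series attached to these characters. Its $V_1$-fixed vectors are identified with its Jacquet module, and the localization selects the line belonging to the chosen order.

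We now use \cite[Theorem 1.1]{Bro}. Let $A\to B$ be a local homomorphism of Noetherian local rings, where the embedding dimension of $B$ is at most that of $A$. Then every finitely generated $B$-module that is flat over $A$ is flat over $B$.

The ring $\FF[\Delta]$ has embedding dimension $n|Q|$. By Lemma \ref{primes}, $M/\m M$ is therefore free over $R/\m R$. Since $M$ is flat over $\OO$, it is free over $R$. Hence every $\OO$-point of $R$ occurs in $M[1/p]$. In particular some $\pi_2$ contributing to $M$ has $\rho_{\pi_2}\cong\rho|_{G_{K'}}\cong\rho_{\pi'}$. Then $\mu_{\pi_2}=\mu_{\pi'}$, and \eqref{block} finishes the proof.
\end{proof}

\subsection{Auxiliary conductors; proof of Theorem \ref{main}(2)}

Now let $\pi$ be arbitrary. We must show that $\nu_S$ has image zero on $\GG'_S/\ver(\Theta)$. For finite $T\supset S$, let $N:\GG'_T\to\GG_T$ be the map induced by the norm. Then $N\circ\ver$ is the $p$-th power map on $\GG_T$, and $\ver\circ N$ is the $p$-th power map on $\GG_T'^{\,\Gamma}$.

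\begin{lem}\label{norm}
We have $N_*\nu_T=0$.
\end{lem}
\begin{proof}
The $L$-factors are inductive. So are the $\gamma$-factors, because the Langlands constant of a cyclic extension of odd degree is $1$. Hence
\[
\Lambda(\pi',\chi\circ N_{K'/K})=\prod_\vartheta\Lambda(\pi,\chi\vartheta),
\]
where $\vartheta$ runs over the characters of $\Gal(K'/K)$. Write the measure $\mu_F$ for $T$ as $\sum_{i\in\Z/p}\mu_i$, according to the fibres of $\GG_T\to\Gal(K'/K)$. Then
\[
N_*\mu_{F'}=\prod_{\zeta^p=1}\sum_i\zeta^i\mu_i\equiv\mu_F^{\,p}\pmod p .
\]
The congruence holds because both sides are polynomials in the $\mu_i$ over $\Z$, and they agree modulo $1-\zeta_p$. The left side reduces to $N_*\Br(\mu_{F'})$, and the right side reduces to $N_*\ver(\mu_F^{(p)})$.
\end{proof}

\begin{lem}\label{cft}
Let $Z_T$ be the kernel of $N$ on $\GG_T'^{\,\Gamma}$. For large $T$, the image of $Z_T$ in $\GG'_S$ lies in $\ver(\Theta)$.
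\end{lem}
\begin{proof}
The group $Z_T$ is killed by $p$. It is finite, since the pro-$p$ part of $\GG'_T$ is finitely generated. So its image in $\GG'_S$ stabilizes, and by compactness the stable image is the image of $\varprojlim Z_T$. Let $x\in\varprojlim Z_T$. Thus $x\in(G_{K'}^{ab})^\Gamma$ and $Nx=1$.

Let $D_K$ be the identity component of the idele class group of $K$, which is the kernel of the reciprocity map. It is divisible, and $H^1(\Gamma,D_{K'})=0$ \cite[\S8.2]{NSW}. Hence $x=\ver y$ for an idele class $y$ of $K$. We have $y^p\in D_K$, and by divisibility we may assume $y^p=1$.

The $p$-th power of an idele representing $y$ is then an element of $K^\times$ that is locally a $p$-th power everywhere. So it is a $p$-th power in $K$. Thus $y$ is represented by an idele all of whose components are $p$-th roots of unity. The infinite components and those outside $S$ are trivial in $\GG_S$. So the image of $y$ lies in $\Theta$.
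\end{proof}

Take $T$ as in Lemma \ref{cft}. The map $\GG_T'^{\,\Gamma}\to\GG'_S/\ver(\Theta)$ factors through $N$. By Lemma \ref{norm}, the image of $\nu_T$ is zero. By Lemma \ref{changeS}, so is the image of $\nu_S$. This completes the proof of Theorem \ref{main}.

\textbf{Remark:} The argument of this subsection cannot detect $\Theta$. Multiplying $\mu_F$ by an element of $\Theta$ preserves both its integrality and the product formula in Lemma \ref{norm}. This is why part (1) needs the congruence between Eisenstein series.

\end{document}
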